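\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
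\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title[Galois periods, nilpotent orbits and distinction]{Galois periods, nilpotent orbits and distinction of residual representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute Galois periods of the spherical residual representations attached to nilpotent orbits of the dual group. We treat every quadratic extension of number fields and every simply connected group that contains a maximal torus which is a product of norm one tori. The period is an explicit sum of Euler products, one for each extension of the Arthur parameter to the base field, and it never vanishes. As a consequence, the local components are distinguished, with unbounded multiplicities as the group varies.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the link between Galois distinction and base change for representations that are far from tempered.

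Let $E/F$ be a quadratic extension of number fields, $\eta$ its quadratic character and $H$ a semisimple group over $F$. A discrete automorphic representation of $H(\A_E)$ is called distinguished if the period
\[
\Per(\varphi)=\int_{H(F)\bs H(\A_F)}\varphi(h)\,dh
\]
does not vanish on it. Following Jacquet and Ye \cite{JY}, Prasad \cite{Pr}, and Sakellaridis and Venkatesh \cite{SV}, one expects $\Per$ to be a sum of Euler products indexed by the extensions of the parameter from $E$ to $F$.

For generic representations of general linear groups the picture is well understood. Unitary periods are treated in \cite{FLO}. Locally, Matringe and Offen \cite{MO18}, building on Ok's thesis, characterize the discrete series of $\GL_n(E)$ distinguished by $\GL_n(F)$ in terms of gamma factors at $1/2$. They also observe that their gamma factor identity fails outside the generic range, already for trivial representations. The residual spectrum of general linear groups was treated by Yamana \cite{Ya}. For general groups, Lapid and Rogawski \cite{LR03} computed periods of truncated Eisenstein series by means of the intertwining periods of \cite{JLR}. See \cite{MO22,MOY} for later work on these.

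Outside $\GL_n$ a new difficulty appears. Residual representations typically sit at singular points, through which more polar hyperplanes pass than the rank allows for a simple iterated residue. Their very existence rests on cancellations, first seen in Langlands' example for $G_2$ \cite{La}. We are not aware of an earlier computation of a Galois period in this situation, or of a proof that it is non-zero.

Our results are as follows. We say that $H$ is of \emph{Hermitian type} if it has a maximal torus isomorphic to a product of copies of the norm one torus of $E/F$. Every root system has such forms. They include the special unitary groups of $E/F$, and the split groups of types $B_n$, $C_n$, $D_{2n}$, $G_2$, $F_4$, $E_7$, $E_8$ together with all their inner forms that split over $E$. Assume that $H$ is simply connected and of Hermitian type.

Let $e$ be a nilpotent element in the Lie algebra $\g$ of the dual group, and assume that the centralizer $A$ of an $\mathfrak{sl}_2$-triple $(e,2\lambda_e,e^-)$ is finite. Bala and Carter call such an element distinguished. To avoid a clash we call it \emph{discrete}. The spherical quotient $\Pi_e$ of the principal series $I(\lambda_e)$ of $H(\A_E)$ occurs in the residual spectrum, as predicted by Arthur \cite{Ar} and proved in \cite{La,Moe,Mi,DHO,KO}. Our first result is Theorem \ref{thm: dist}.

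\begin{theorem}
For every discrete $e$ the representation $\Pi_e$ is distinguished.
\end{theorem}

It is deduced from an exact formula. The extensions to $F$ of the Arthur parameter of $\Pi_e$ are the homomorphisms $\operatorname{Gal}(E/F)\to A$ up to conjugacy. They form the set $\mathcal A$ of conjugacy classes of elements $a\in A$ with $a^2=1$. Let $A_a$ be the centralizer of $a$ in $A$. Let $\g^e_j$ be the $j$-eigenspace of $\ad\lambda_e$ in the centralizer of $e$, and $m_j^\pm(a)$ the multiplicity of the eigenvalue $\pm1$ of $a$ on it. In terms of completed Hecke $L$-functions, set
\begin{equation}\label{eq: L}
\Lambda(e,a)=\prod_{j\ge1}\Lambda(j+1,\eta^j)^{m_j^+(a)}\Lambda(j+1,\eta^{j+1})^{m_j^-(a)},
\qquad
\Lambda_E(e)=\prod_{j\ge1}\Lambda_E(j+1)^{\dim\g^e_j}.
\end{equation}
The following combines Proposition \ref{prop: res} and Theorem \ref{thm: main}.

\begin{theorem}
There is an intertwining map $\Eis$ from $I(\lambda_e)$ onto the residual representation $\Pi_e$ such that for $f=\otimes_vf_v$ we have
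\[
\|\Eis(f)\|^2=\frac{c_1}{|A|}\,\frac{\langle R(w_0,\lambda_e)f,f\rangle}{\Lambda_E(e)},
\qquad
\Per(\Eis(f))=c_2\sum_{a\in\mathcal A}\frac1{|A_a|}\,\frac{\prod_v\ell_{a,v}(f_v)}{\Lambda(e,a)}.
\]
Here $R(w_0,\lambda_e)$ is the normalized long intertwining operator and the positive constants $c_1,c_2$ do not depend on $e$. The $\ell_{a,v}$ are explicit $H(F_v)$-invariant linear forms, equal to $1$ on the spherical vector for almost all $v$.
\end{theorem}

There is no restriction on the ramification of $E/F$, of $H$ or of $f$. For regular $e$ the representation $\Pi_e$ is trivial and its period is the volume of $H(F)\bs H(\A_F)$. The theorem can therefore be read as a mass formula for each discrete nilpotent orbit (see Corollary \ref{cor: mass} and Example \ref{ex: G2}). Its shape is in the spirit of the non-tempered conjectures of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}, which are formulated for split varieties.

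Locally we obtain the following (see Theorem \ref{thm: local}).

\begin{theorem}
Let $E'/F'$ be a quadratic extension of local fields of characteristic zero, $H'$ a simply connected group of Hermitian type over $F'$ and $e$ discrete. The spherical representation $\pi_e$ of $H'(E')$ is distinguished by $H'(F')$. If $E'/F'$ and $H'$ are unramified then
\[
\dim\Hom_{H'(F')}(\pi_e,\C)\ge|\mathcal A|.
\]
\end{theorem}

We do not prove that equality holds here. Nor do we treat other cuspidal data, or groups that are not of Hermitian type, such as the split groups of types $D_{2n+1}$ and $E_6$.

We end with the plan of the paper and the origin of the methods. We never take a residue of an Eisenstein series. Instead, we obtain $\Pi_e$ as the large time limit of a pseudo-Eisenstein series under the heat flow, and follow the period along the flow.

Section \ref{sec: gauss} evaluates the limits of the relevant contour integrals by means of a moment map. This is the Gaussian localization of Witten \cite{Wi} and of Jeffrey and Kirwan \cite{JK}. The idea that equivariant geometry of the dual group governs Langlands' cancellations is due to Kazhdan and Okounkov \cite{KO}.

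Section \ref{sec: local} proves functional equations, holomorphy and an unramified formula for local intertwining periods. For $\GL_n$, results of this kind are due to Hironaka \cite{Hi}, Lapid and Rogawski \cite{LR00}, Offen \cite{Of}, and Feigon, Lapid and Offen \cite{FLO}. We follow their reduction to rank one.

In Section \ref{sec: res} we construct $\Eis$. The Fourier transform of the datum is chosen to vanish on all root hyperplanes. This loses nothing of $\Pi_e$, but it kills every non-open orbit in the unfolding of the period. In Section \ref{sec: period} the open orbits are stabilized as in \cite{LR00,Of}, and the main formula follows. Section \ref{sec: compl} contains the unramified and local complements.

\section{Notation and Preliminaries}\label{sec: notation}

Let $H$ be simply connected, semisimple and of Hermitian type, with maximal torus $T$ as above, of rank $r$. The group $G=H\times_FE$ is split. Write $g\mapsto\bar g$ for Galois conjugation. It acts by $-1$ on $X^*(T)$. Fix a Borel subgroup $B=TU$ of $G$, so that $\bar B$ is opposite to $B$.

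The split groups and inner forms listed in the introduction are indeed of Hermitian type. For such a group choose a Borel subgroup $B$ over $E$ opposite to $\bar B$. Conjugation acts on the characters of $B\cap\bar B$ by the longest Weyl element, which is $-1$.

Fix a Chevalley basis of $G$. It gives homomorphisms $\iota_1,\dots,\iota_r\colon\SL_2\to G$ and a maximal compact subgroup $K=\prod_vK_v$ of $G(\A_E)$. Here $v$ runs over the places of $F$, and $K_v\subseteq G_v=G(E_v)$ where $E_v=E\otimes F_v$. On the image of $\iota_j$ conjugation is given by
\begin{equation}\label{eq: cj}
m\mapsto x_j\,{}^t\bar m^{-1}x_j^{-1},\qquad x_j=\operatorname{diag}(u_j,1),\quad u_j\in F^\times .
\end{equation}
Conversely, any choice of $u_1,\dots,u_r$ defines a form of Hermitian type, which depends only on their classes modulo norms. We call $v$ \emph{good} if $\bar K_v=K_v$ and $v$ is either split, or finite and unramified in $E$. Almost all places are good, and the $u_j$ are units at the finite good places.

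Let $\hat G\supseteq\hat T$ be the dual group, which is adjoint, $\g$ its Lie algebra and $W$ the Weyl group. Let $\Phi$ be the set of roots of $\hat G$, that is, of coroots of $G$. We view them as linear forms on $\aaa^*=X^*(T)\otimes\R\subseteq\operatorname{Lie}\hat T$. Let $\alpha_1,\dots,\alpha_r$ be the simple ones, $w_1,\dots,w_r$ their reflections and $w_0$ the longest element. Let $\omega_1,\dots,\omega_r$ be the basis of $X^*(T)$ dual to the $\alpha_i$ and $\rho=\sum\omega_i$. We write $\lambda_i=\alpha_i(\lambda)$ and $d\lambda=\prod_i d\lambda_i/2\pi\sqrt{-1}$. The Killing form is denoted by $(\cdot,\cdot)$.

\begin{definition}
A function of $\lambda\in\aaa^*_\C$ is \emph{moderate} if it is holomorphic on a neighbourhood of the closed tube $\{\Re\lambda_i\ge0,\ i=1,\dots,r\}$, and of polynomial growth on every part of this tube where $\Re\lambda$ is bounded.
\end{definition}

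For $\chi\in\{1,\eta\}$ let $\Lambda(z,\chi)=\prod_vL_v(z,\chi)$ be the completed $L$-function. We distribute the powers of the discriminant and of the conductor among the finite factors $L_v$. Since the root number of $\chi$ is trivial, $\Lambda(z,\chi)=\Lambda(1-z,\chi)$. Set $\Lambda_E(z)=\Lambda(z,1)\Lambda(z,\eta)$ and let $\varrho$ be the residue of $\Lambda(z,1)$ at $z=1$. By Stirling's formula and the classical bounds for Hecke $L$-functions and for their inverses on $\Re z\ge1$, the functions
\begin{equation}\label{eq: moderate}
z(z-1)\frac{\Lambda(z,\eta\chi)}{\Lambda(z+1,\chi)},\qquad (z-1)\frac{\Lambda_E(z)}{\Lambda_E(z+1)}
\end{equation}
are moderate in $\lambda$ when $z=\alpha(\lambda)$ and $\alpha>0$.

Let $X\colon G(\A_E)\to\aaa$ be given by $e^{\langle\omega,X(utk)\rangle}=|\omega(t)|_E$. Let $I(\lambda)$ be the $K$-finite principal series containing the spherical vector $f^\circ=e^{\langle\lambda+\rho,X(\cdot)\rangle}$, and $I_v(\lambda)$ its smooth local analogue. A \emph{section} is a family $f(\lambda)\in I(\lambda)$ whose restriction to $K$ is a finite linear combination of fixed functions, with coefficients of the form $p(\lambda)e^{\langle\lambda,Y\rangle}$, where $p$ is a polynomial and $Y\in\aaa$. Sections are stable under the global Hecke algebra. Set $\langle f,f'\rangle=\int_Kf\overline{f'}$.

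The global intertwining operators are
\begin{equation}\label{eq: M}
M(w,\lambda)=\prod_{\alpha>0,\ w\alpha<0}\frac{\Lambda_E(\alpha(\lambda))}{\Lambda_E(\alpha(\lambda)+1)}\ R(w,\lambda),
\end{equation}
where $R=\otimes_vR_v$ preserves the spherical vector. The operator $R_v(w,\lambda)$ is a product of rank one operators, one for each $\alpha$ in \eqref{eq: M}. Each of them is holomorphic for $\Re\alpha(\lambda)>-1$, is the identity for $\alpha(\lambda)=0$, and on a $K_v$-type is rational in $\alpha(\lambda)$ or in $q_v^{-\alpha(\lambda)}$. In particular the $K$-finite matrix coefficients of $R(w,\lambda)$ are moderate. For real dominant $\lambda$ the image of $R(w_0,\lambda)$ is the irreducible spherical quotient of $I(\lambda)$.

\subsection{Nilpotent orbits and involutions}
We use standard facts from \cite{CM}. Fix a discrete $e$, with $\lambda_e\in\aaa^*$ dominant. Then $-w_0\lambda_e=\lambda_e$, and $\ad\lambda_e$ defines gradings $\g=\oplus_{j\in\Z}\g_j$ and $\Phi=\sqcup_j\Phi_j$. Let $L$ be the centralizer of $\lambda_e$ in $\hat G$, $W_L$ its Weyl group and $N$ the number of its positive roots. The map $\ad e\colon\g_j\to\g_{j+1}$ is onto for $j\ge0$ and bijective for $j=0$. The $L$-orbit $\Orb$ of $e$ is open in $\g_1$ and the stabilizer of $e$ is $A$. An element of $\g_1$ lies in $\Orb$ if and only if it belongs to an $\mathfrak{sl}_2$-triple with neutral element $2\lambda_e$. The element $s_e=\exp(\pi\sqrt{-1}\lambda_e)$ is central in $L$ and acts on $\g_j$ by $(-1)^j$.

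Let $S=\{s\in\hat T:s^2=1\}$. For $s\in S$ let $\g_j=\kk_j\oplus\p_j$ be the decomposition into the eigenspaces of $s$ for $1$ and $-1$. Let $L_s$ be the identity component of the centralizer $L^s$ and $W_s$ its Weyl group. For $\alpha\in\Phi$ set
\[
\chi_\alpha=1\ \text{ if }\alpha(s)=1,\qquad \chi_\alpha=\eta\ \text{ if }\alpha(s)=-1.
\]
We call $s$ \emph{admissible} if there is an $x\in\p_1\cap\Orb$. In that case set $m_s=|W_s|/|\operatorname{Stab}_{L_s}(x)|$. Otherwise set $m_s=0$.

\begin{lemma}\label{lem: adm}
\begin{enumerate}
\item If $s$ is admissible then $\p_1\cap\Orb$ is a single $L_s$-orbit, $\dim\p_1=\dim\kk_0$ and $\dim\kk_1=\dim\p_0$.
\item For $a\in\mathcal A$ choose $s_a\in S$ conjugate under $L$ to $as_e$. The $s_a$ represent the distinct $W_L$-orbits of admissible elements, and $\sum_{s\in W_Ls_a}m_s=|W_L|/|A_a|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\p_1\cap\Orb$ the bijection $\ad x\colon\g_0\to\g_1$ maps $\kk_0$ onto $\p_1$ and $\p_0$ onto $\kk_1$. Hence every $L_s$-orbit in $\p_1\cap\Orb$ is open in $\p_1$, and (1) follows.

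The elements of $L$ of square one that send $e$ to $-e$ are the $as_e$ with $a\in A$, $a^2=1$. By (1), two of them that are conjugate under $L$ are conjugate under $A$. This gives the first assertion of (2). Also by (1), $L^s$ is the product of $L_s$ and of the stabilizer of $x$ in $L^s$, which is conjugate to $A_a$. The stabilizer of $s=s_a$ in $W_L$ therefore has order $|W_s|\,[L^s:L_s]=m_s|A_a|$.
\end{proof}

\section{A Gaussian residue formula}\label{sec: gauss}

For $t\ge1$ and $s\in S$ set
\[
g_t(\lambda)=e^{t((\lambda,\lambda)-(\lambda_e,\lambda_e))},\qquad
\Xi_s(\lambda)=\frac{\prod_{\alpha\in\Phi_0,\ \alpha(s)=1}\alpha(\lambda)}{\prod_{\beta\in\Phi_1,\ \beta(s)=-1}(\beta(\lambda)-1)}.
\]
Unless stated otherwise, integrals in $\lambda$ are over a vertical subspace with all $\Re\lambda_i$ large.

\begin{lemma}\label{lem: crude}
Let $\Psi\subseteq\Phi_1$ and let $\phi$ be a moderate function vanishing at $\lambda_e$ to order at least $k=2M+2|\Phi_1|$. Then
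\[
\int g_t(\lambda)\phi(\lambda)\prod_{\beta\in\Psi}(\beta(\lambda)-1)^{-1}\,d\lambda=O(t^{-M}).
\]
\end{lemma}
\begin{proof}
Move the contour to $\lambda=(1+t^{-1})\lambda_e+\sqrt{-1}\,y$. There we have $|g_t|\ll e^{-t|y|^2}$, $|\beta(\lambda)-1|\ge t^{-1}$ and $|\phi|\ll(t^{-1}+|y|)^k(1+|y|)^C$. The integral is $O(t^{|\Psi|-k/2})$.
\end{proof}

\begin{proposition}\label{prop: gauss}
For every moderate $\phi$, every $s\in S$ and every $M$ we have
\[
\int g_t(\lambda)\phi(\lambda)\Xi_s(\lambda)\,d\lambda=m_s\,\phi(\lambda_e)+O(t^{-M}).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem: crude} we may replace $\phi$ by a Taylor polynomial $p(\zeta)$, where $\zeta=\lambda-\lambda_e$. Take the contour $\zeta=\lambda_e+\sqrt{-1}\,y$. This contour and the function $g_t\Xi_s$ are $W_s$-invariant, so we may assume that $p$ is $W_s$-invariant. We extend it to an invariant polynomial on $\kk_0$.

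Fix a compact form of $\hat G$ containing the maximal compact subgroup of $\hat T$, and let $x\mapsto x^*$ be the corresponding adjoint on $\g$. Let $C$ be the resulting maximal compact subgroup of $L_s$. The space $\mathfrak q=\{y\in\kk_0:y^*=y\}$ is Euclidean, and we use its metric to measure $C$. Give $\p_1$ the norm $|x|^2=(x,x^*)$, let $n=\dim\p_1$, and consider the moment map
\[
\mu\colon\p_1\to\mathfrak q,\qquad \mu(x)=[x,x^*].
\]
It is proper since $(\lambda_e,\mu(x))=|x|^2$. Let $\nu$ be the image under $\mu$ of the measure $\pi^{-n}dx$. It is homogeneous, and the Gaussian integral gives
\[
\det(\ad\zeta|\p_1)^{-1}=\int_{\mathfrak q}e^{-(\zeta,\xi)}\,d\nu(\xi),\qquad \zeta\in\lambda_e+\sqrt{-1}\,\mathfrak q.
\]
On our contour the denominator of $\Xi_s$ is $\det(\ad\zeta|\p_1)$, its numerator is the Jacobian in the Weyl integration formula for $\mathfrak q$, and $g_t=e^{t(\zeta,\zeta)+(\zeta,2t\lambda_e)}$. Moreover $d\lambda$ is $dy$ divided by the volume of the compact torus. Applying the Weyl integration formula and then integrating over $y\in\mathfrak q$, we find that our integral is
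\begin{equation}\label{eq: heat}
\frac{|W_s|(2\pi)^{\dim C}}{\vol(C)}\ \bigl((p(\partial)h_t)*\nu\bigr)(2t\lambda_e),
\qquad h_t(\xi)=(4\pi t)^{-\dim C/2}e^{-|\xi|^2/4t}.
\end{equation}
The part of $\nu$ outside any conical neighbourhood of $\lambda_e$ contributes $O(e^{-ct})$ for some $c>0$. It remains to determine $\nu$ near $2\lambda_e$.

If $\mu(x)=2\lambda_e$ then $(x,2\lambda_e,x^*)$ is an $\mathfrak{sl}_2$-triple, so $x\in\Orb$. If $s$ is not admissible the fibre is therefore empty. By properness $\nu$ vanishes near $2\lambda_e$ and we are done.

Let $s$ be admissible and complete $x\in\p_1\cap\Orb$ to a triple $(x,2\lambda_e,x^-)$. The compact group $\operatorname{SU}(2)$ of this triple is normalized by $s$, so both lie in a compact form of $\hat G$. The compact forms containing $s$ and $\exp(\sqrt{-1}\,\R\lambda_e)$ are conjugate under $L_s$. Hence we may choose $x$ with $\mu(x)=2\lambda_e$ (cf.\ \cite{Se}). By Lemma \ref{lem: adm} and the Kempf--Ness theorem \cite{KN}, the fibre $\mu^{-1}(2\lambda_e)$ is a single orbit $C/A'$, where $A'=\operatorname{Stab}_{L_s}(x)$, and $n=\dim C$.

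Since $\lambda_e$ is central, this orbit is Lagrangian. By the equivariant Lagrangian neighbourhood theorem \cite{GS}, a neighbourhood of it is isomorphic, as a Hamiltonian $C$-space, to a neighbourhood of the zero section of $T^*(C/A')$ with moment map shifted by $2\lambda_e$. So near $2\lambda_e$ the image of the Liouville measure is $\vol(C)/|A'|$ times Lebesgue measure. The Liouville measure of the symplectic form with moment map $\mu$ is $2^ndx$. Thus $\nu$ has the constant density $(2\pi)^{-n}\vol(C)/|A'|$ on a conical neighbourhood of $\lambda_e$, and \eqref{eq: heat} equals $m_sp(0)+O(e^{-ct})$.
\end{proof}

\section{Local intertwining periods}\label{sec: local}

Let $\Delta_i$ be the regular function on $G$ with $\Delta_i(utu')=\omega_i(t)^{-1}$ for $u\in U$, $t\in T$, $u'\in\bar U$. It is a matrix coefficient of the representation with lowest weight $-\omega_i$, and $\overline{\Delta_i(x)}=\Delta_i(\bar x^{-1})$. Hence $d_i(g)=\Delta_i(g\bar g^{-1})$ takes values in $F$ on $G(E)$, and in $F_v$ on $G_v$. It satisfies
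\[
d_i(utgh)=\operatorname{N}_{E/F}(\omega_i(t))^{-1}d_i(g),\qquad h\in H.
\]
Fix a place $v$. For $s\in S$ and $f\in I_v(\lambda)$ set
\begin{align*}
J_v(f,s,\lambda)&=\int_{K_v}f(k)\prod_{i=1}^r(\eta\chi_{\alpha_i})(d_i(k))\,|d_i(k)|^{\lambda_i-1}\,dk,\\
\ell_v(f,s,\lambda)&=\prod_{\alpha>0}\frac{L_v(\alpha(\lambda)+1,\chi_\alpha)}{L_v(\alpha(\lambda),\eta\chi_\alpha)}\ J_v(f,s,\lambda).
\end{align*}
The integrand extends to a density on $B(E_v)\bs G_v$, so these linear forms are $H(F_v)$-invariant. The integral converges if all $\Re\lambda_i\ge1$. By resolution of singularities \cite{At,Ig} it continues to a meromorphic family of distributions, with poles on hyperplanes $\sum n_i\lambda_i=c$, $n_i\in\Z$. For finite $v$ it is rational in the $q_v^{-\lambda_i}$. For infinite $v$, on each vertical strip, its product with a suitable polynomial has polynomial growth.

We begin with rank one. Let $Q$ be a Hermitian form on $E_v^2$ of determinant $D\ne0$, and $\chi\in\{1,\eta\}$. For $f$ in the principal series $I_v(z)$ of $\SL_2(E_v)$ set
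\[
\ell(f,Q,z)=\frac{L_v(z+1,\chi)}{L_v(z,\eta\chi)}\int f(k)\,(\eta\chi)(Q((0,1)k))\,|Q((0,1)k)|^{z-1}\,dk,
\]
the integral being over the standard maximal compact subgroup. The next lemma is essentially known (see \cite{RS,LR00,FLO}).

\begin{lemma}\label{lem: rank one}
The form $\ell(\cdot,Q,z)$ is holomorphic for $\Re z>-1$, and
\[
\ell(R_v(z)f,Q,-z)=b^z\,\chi(-D)\,|D|^{-z}\,\ell(f,Q,z)
\]
for some $b>0$ independent of $Q$. If $v$ is finite and unramified in $E$ then $b=1$.
\end{lemma}
\begin{proof}
Put $\kappa=\eta\chi$. The form $Q$ vanishes transversally on $\mathbb P^1(E_v)$, so the integral divided by $L_v(z,\kappa)$ is entire by Tate's thesis. This gives the holomorphy.

Fix an additive character $\psi$ of $F_v$, unramified if $v$ is finite. For a Schwartz function $\phi$ on $E_v^2$ let $\hat\phi$ be its symplectic Fourier transform with respect to $\psi\circ\operatorname{tr}$. The functions
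\[
f_{\phi,z}(g)=\frac1{L_v(z+1,1)L_v(z+1,\eta)}\int_{E_v^\times}\phi((0,x)g)\,|x|_E^{z+1}\,d^\times x
\]
span $I_v(z)$ for generic $z$, and $R_v(z)f_{\phi,z}=b_1^zf_{\hat\phi,-z}$ with $b_1>0$.

Let $\phi^\sharp(y)=\int\phi(u)\psi(yQ(u))\,du$ for $y\in F_v$. The quaternary quadratic form $yQ$ has Weil index $\eta(-D)$, so by \cite{We}
\[
\hat\phi^{\,\sharp}(y)=\eta(-D)\,|y^2D|^{-1}\,\phi^\sharp(-1/yD).
\]
It follows that $Y(\phi,z)=\int\phi^\sharp(y)\kappa(y)|y|^{-z}\,dy$ converges for $|\Re z|<1$, and that
\[
Y(\hat\phi,-z)=\chi(-D)|D|^{-z}\,Y(\phi,z).
\]
For $0<\Re z<1$, Tate's functional equation gives
\[
Y(\phi,z)=\gamma(z,\kappa,\psi)\int\phi(u)\kappa(Q(u))|Q(u)|^{z-1}du.
\]
In polar coordinates this says that
\[
\ell(f_{\phi,z},Q,z)=\frac{c\,b_2^z\,Y(\phi,z)}{L_v(1+z,\kappa)L_v(1-z,\kappa)}
\]
with $c\neq0$ and $b_2>0$ independent of $Q$. The functional equation follows. In the unramified case we may use Tate's $L$-factors throughout, since this changes $\ell$ only by a constant, and then $b_1=b_2=1$.
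\end{proof}

\begin{proposition}\label{prop: fe}
\begin{enumerate}
\item For each $j$ and $s$ there is $b>0$ such that
\[
\ell_v(R_v(w_j,\lambda)f,w_js,w_j\lambda)=b^{\lambda_j}\,\chi_{\alpha_j}(-u_j)\,\ell_v(f,s,\lambda).
\]
At a finite good place the scalar on the right is $1$.
\item The form $\ell_v(\cdot,s,\lambda)$ is holomorphic in the region where $\Re\alpha(\lambda)>-1$ for all $\alpha>0$. Its values on sections are moderate.
\end{enumerate}
\end{proposition}
\begin{proof}
For $m\in\SL_2(E_v)$ we have $d_i(\iota_j(m)g)=d_i(g)$ if $i\ne j$, and $d_j(\iota_j(m)g)=Q_g((0,1)m)$ for a Hermitian form $Q_g$. Write $\omega_j+w_j\omega_j=\sum_{i\ne j}n_i\omega_i$, so that $w_j\alpha_i=\alpha_i+n_i\alpha_j$ for $i\neq j$. Then
\begin{equation}\label{eq: det}
\det Q_g=u_j\prod_{i\ne j}d_i(g)^{n_i}.
\end{equation}
Indeed, both sides are right $H$-invariant and transform on the left by the same character of $B$. They agree at $g=1$ by \eqref{eq: cj}, and $BH$ is Zariski dense in the restriction of scalars of $G$ to $F$.

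Put $f_k(m)=f(\iota_j(m)k)$. Up to the normalizing factors of the positive roots other than $\alpha_j$, the form $\ell_v(f,s,\lambda)$ equals
\begin{equation}\label{eq: slice}
\int_{K_v}\ell(f_k,Q_k,\lambda_j)\prod_{i\ne j}(\eta\chi_{\alpha_i})(d_i(k))\,|d_i(k)|^{\lambda_i-1}\,dk,
\end{equation}
where the rank one form is taken with $\chi=\chi_{\alpha_j}$. A non-degenerate $Q_k$ is the transform of one of finitely many forms by a matrix whose norm, and that of its inverse, is $O(|\det Q_k|^{-C})$. So $\ell(f_k,Q_k,\lambda_j)$ is bounded by a power of $|\det Q_k|^{-1}$, locally uniformly in $\lambda_j$ away from its poles. By \eqref{eq: det}, the integral \eqref{eq: slice} converges for such $\lambda_j$ once the other $\Re\lambda_i$ are large. In particular $\ell_v$ is holomorphic in this range if $\Re\lambda_j>-1$.

Replacing $(s,\lambda)$ by $(w_js,w_j\lambda)$ permutes the omitted normalizing factors. It multiplies the product in \eqref{eq: slice} by $\chi_{\alpha_j}(D/u_j)|D/u_j|^{\lambda_j}$, where $D=\det Q_k$. Part (1) now follows from Lemma \ref{lem: rank one}.

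By iteration, $\ell_v(f,s,\lambda)$ and $\ell_v(R_v(w,\lambda)f,ws,w\lambda)$ differ by an exponential function for every $w$. Let $\mathcal H$ be a polar hyperplane of $\ell_v$. If it is not parallel to a root hyperplane then, for some $w$, $w\mathcal H$ meets the interior of the domain of convergence, while $R_v(w,\lambda)$ is regular at the general point of $\mathcal H$. This is impossible. So $\mathcal H=\{\alpha(\lambda)=c\}$ with $\alpha>0$. Choose $w$ with $w\alpha=\alpha_j$ simple. As $w\alpha>0$, the operator $R_v(w,\lambda)$ is again regular at the general point of $\mathcal H$. The holomorphy of \eqref{eq: slice} then forces $\Re c\le-1$.

For finite $v$ the growth condition follows from periodicity. For infinite $v$ it holds after multiplication by a polynomial, by Stirling's formula. The polynomial can be removed by Cauchy's estimates, since $\ell_v$ is holomorphic on a larger tube.
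\end{proof}

\begin{lemma}\label{lem: unr}
\begin{enumerate}
\item If $v$ is good then $\ell_v(f^\circ,s,\lambda)$ is a positive constant.
\item If $v$ is good and inert then the forms $\ell_v(\cdot,s_a,\lambda_e)$, $a\in\mathcal A$, are linearly independent.
\item For every $v$ the form $\ell_v(\cdot,s_e,\lambda_e)$ is non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $v$ splits, so that $G_v=H(F_v)^2$, and let $K'$ be the first factor of $K_v$. On the vector fixed by $K'\times K'$, the form $J_v$ is a positive multiple of $\int_{K'}\prod_i|\Delta_i(k)|^{\lambda_i-1}dk$. This is the long intertwining integral of the spherical vector of $H(F_v)$. By the Gindikin--Karpelevich formula it is a positive multiple of $\prod_{\alpha>0}L_v(\alpha(\lambda),1)/L_v(\alpha(\lambda)+1,1)$. This gives (1) and (3) for split $v$.

Suppose that $v$ is good and inert, with uniformizer $\varpi\in F_v$ and residue field of size $q$. Put $y=s\,q^{-\lambda}\in\hat T$. Let $\mu$ be a dominant element of $X_*(T)=X^*(\hat T)$ and $x=\mu(\varpi)$. Then $x\bar x=1$, and by Kneser's theorem $H^1(F_v,H)=1$ (see \cite{PR}) we can write $x=g^{-1}\bar g$. Up to a positive constant, $P_\mu(y)=\ell_v(g\cdot f^\circ,s,\lambda)$ equals
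\[
\prod_{\alpha>0}\frac{1+\alpha(y)}{1-q^{-1}\alpha(y)}\int_{K_v}\prod_i(-q\,\alpha_i(y))^{\val\Delta_i(kx\bar k^{-1})}\,dk.
\]
By Proposition \ref{prop: fe} the rational function $P_\mu$ is $W$-invariant, and regular where all $|\alpha_i(y)|\le1$. It is therefore a $W$-invariant Laurent polynomial. We have $\val\Delta_i(kx\bar k^{-1})\ge-\langle\omega_i,\mu\rangle$, with equality for $k$ near $1$. So $P_\mu$ is $\mu(y)^{-1}$ times a polynomial in the $\alpha_i(y)$ with non-zero constant term. For $\mu=0$, $W$-invariance forces $P_0$ to be constant, which proves (1). By triangularity the $P_\mu$ span $\C[\hat T]^W$. The points $s_aq^{-\lambda_e}$ lie in distinct $W$-orbits by Lemma \ref{lem: adm}, and (2) follows.

Finally, let $v$ be non-split and $s=s_e$. Then $\chi_\alpha=1$ for $\alpha\in\Phi_0$, and $L_v(z,\eta)$ is regular at $0$. So the normalizing factor is regular and non-zero at $\lambda_e$. On the open set where no $d_i$ vanishes, the distribution $J_v$ is a nowhere vanishing function. This proves (3).
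\end{proof}

From now on we normalize $dk$ at each good place so that $\ell_v(f^\circ,s,\lambda)=1$. We set $\ell=\otimes_v\ell_v$ and $\ell_{a,v}=\ell_v(\cdot,s_a,\lambda_e)$. Since $\prod_v\eta_v(-u_j)=1$, Proposition \ref{prop: fe} gives
\begin{equation}\label{eq: inv}
\ell(f,ws,\lambda_e)=\ell(f,s,\lambda_e),\qquad w\in W_L.
\end{equation}

\section{Residual representations as limits of pseudo-Eisenstein series}\label{sec: res}

Let $M=4r+2$. Fix a real polynomial $b_e$ on $\aaa^*$ with $b_e(\lambda_e)=1$ that
\begin{itemize}
\item is divisible by $\alpha$ for all positive $\alpha\notin\Phi_0$;
\item is divisible by $\alpha-1$ for all positive $\alpha\notin\Phi_1$;
\item vanishes to order at least $2M+2|\Phi_1|$ at the other points of $W\lambda_e$.
\end{itemize}
Set
\[
p_e(\lambda)=\frac{(-1)^N\,b_e(\lambda)}{|W_L|\,(\varrho\Lambda(1,\eta))^N}\prod_{\alpha\in\Phi_0,\ \alpha>0}\alpha(\lambda).
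\]
Note that $p_e$ is divisible by every root. For a section $f$ and $t\ge1$ define
\[
\phi_t(g)=\int g_t(\lambda)p_e(\lambda)f(\lambda)(g)\,d\lambda,\qquad
\theta_t(g)=\sum_{\gamma\in B(E)\bs G(E)}\phi_t(\gamma g).
\]
Let $\hgt(g)=\inf_{\gamma\in G(E)}\log\|\gamma g\|$ for a norm on $G(\A_E)$ as in \cite[I.2.2]{MW}. Evaluating the Gaussian integral gives $|\phi_t|\ll e^{\langle\rho,X\rangle-|X|^2/5t}$, and hence $|\phi_t|\ll e^{Ct-|X|^2/10t}e^{\langle3\rho,X\rangle}$. The quotient of the kernel of $X$ in $B(\A_E)$ by $B(E)$ is compact, so $\hgt(g)\ll1+|X(\gamma g)|$ for all $\gamma$. The spherical Eisenstein series at $2\rho$ converges and has moderate growth. Therefore, for some $c,C>0$,
\begin{equation}\label{eq: tail}
\sum_\gamma|\phi_t(\gamma g)|\ll\exp\bigl(Ct+C\hgt(g)-c\hgt(g)^2/t\bigr).
\end{equation}

\begin{proposition}\label{prop: res}
As $t\to\infty$, $\theta_t$ converges in $L^2(G(E)\bs G(\A_E))$ to a function $\Eis(f)$ that depends only on $f(\lambda_e)$, and $\|\theta_t-\Eis(f)\|=O(t^{-M/2})$. The same estimate holds for all derivatives. The map $\Eis$ induces an embedding of $\Pi_e$ into the space of square integrable automorphic forms, and
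\[
\|\Eis(f)\|^2=\frac{c_1}{|A|\,\Lambda_E(e)}\,\langle R(w_0,\lambda_e)f,f\rangle,\qquad f\in I(\lambda_e),
\]
with $c_1>0$ independent of $e$.
\end{proposition}
\begin{proof}
By Langlands' inner product formula \cite[II.2.1]{MW}, $\langle\theta_t,\theta_{t'}\rangle=\Theta(t+t')$, where
\[
\Theta(t)=c\sum_{w\in W}\int g_t(\lambda)\,p_e(\lambda)p_e(-w\lambda)\,\langle M(w,\lambda)f(\lambda),f(-w\bar\lambda)\rangle\,d\lambda
\]
and $c>0$ depends only on the measures. By \eqref{eq: moderate}, \eqref{eq: M} and the choice of $b_e$, each integrand is the product of $g_t\prod_{\beta\in\Phi_1}(\beta(\lambda)-1)^{-1}$ and a moderate function. If $-w\lambda_e\ne\lambda_e$ then $p_e(-w\lambda)$ vanishes to high order at $\lambda_e$, and the term is $O(t^{-M})$ by Lemma \ref{lem: crude}.

The remaining elements are $w=w_0w'$ with $w'\in W_L$, of length $l$ say. Such a $w$ inverts all roots of positive degree and $N-l$ positive roots of degree zero. At $\lambda_e$ each of the latter contributes $-1$ to \eqref{eq: M}, and $R(w,\lambda_e)=R(w_0,\lambda_e)$. The product of the positive roots in $\Phi_0$ is multiplied by $(-1)^l$ under $\lambda\mapsto-w\lambda$. Apply Proposition \ref{prop: gauss} with $s=s_e$, for which $m_s=|W_L|/|A|$. All $|W_L|$ terms have the same limit, and $\Theta(t)=\Theta(\infty)+O(t^{-M})$ with
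\[
\Theta(\infty)=\frac c{|A|}\,(\varrho\Lambda(1,\eta))^{|\Phi_1|-2N}\prod_{j\ge1}\Lambda_E(j+1)^{|\Phi_{j+1}|-|\Phi_j|}\ \langle R(w_0,\lambda_e)f(\lambda_e),f(\lambda_e)\rangle.
\]
Here $|\Phi_1|-2N=r$ and $|\Phi_j|-|\Phi_{j+1}|=\dim\g^e_j$.

For $t'\ge t$ we get $\|\theta_t-\theta_{t'}\|^2=\Theta(2t)-2\Theta(t+t')+\Theta(2t')=O(t^{-M})$. This gives the convergence and the norm formula. By that formula the limit vanishes if and only if $R(w_0,\lambda_e)f(\lambda_e)=0$. Since $f\mapsto\theta_t$ commutes with the action of the Hecke algebra, the derivatives converge at the same rate and $\Eis$ is equivariant. Its values are square integrable, $K$-finite and have an infinitesimal character, so they are automorphic forms.
\end{proof}

The image of $\Eis$ lies in the part of the spectrum attached to the trivial character of $T$. There $\Pi_e$ occurs once \cite{DHO,KO}, so we have recovered the usual residual representation.

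\begin{lemma}\label{lem: conv}
The period $\Per(\Eis(f))$ converges absolutely and equals $\lim_{t\to\infty}\Per(\theta_t)$.
\end{lemma}
\begin{proof}
Let $P_0$ be a minimal parabolic $F$-subgroup of $H$. A Siegel set of $H(\A_F)$ is contained in $A_0^+\Omega$, where $\Omega$ is compact and $A_0^+$ is the positive chamber of the split component of $P_0$. The Haar measure on it has density $\delta_{P_0}(a)^{-1}$, and $1+\hgt(a\omega)\asymp1+|\log a|$. The chamber $A_0^+$ lies in the closed positive chamber of a Borel subgroup $B'\subseteq P_0\times_FE$ of $G$, and on it $\delta_{B'}^{1/2}=\delta_{P_0}$.

A square integrable automorphic form is $O(\delta_{B'}(a)^{1/2}e^{-\epsilon|\log a|})$ on this set \cite[I.4.1, I.4.11]{MW}. This gives the absolute convergence.

For a compact set $\Omega'\subseteq G(\A_E)$, the fibres of $a\Omega'\to G(E)\bs G(\A_E)$ have $O(\delta_{B'}(a))$ elements. By Sobolev's inequality, a smooth function $\varphi$ of fixed level therefore satisfies $|\varphi(a\omega)|\ll\delta_{B'}(a)^{1/2}\sum_D\|D\varphi\|$, for a fixed finite set of invariant differential operators $D$. Apply this to $\varphi=\theta_t-\Eis(f)$. Its integral over the part of $H(F)\bs H(\A_F)$ where $\hgt\le t^2$ is $O(t^{2r-M/2})=O(t^{-1})$. On the complement, the integral of $\theta_t$ tends to zero by \eqref{eq: tail}, and that of $\Eis(f)$ by absolute convergence.
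\end{proof}

\section{The Galois period of a residual representation}\label{sec: period}

We first unfold the period of $\theta_t$. Only the open orbits survive.

\begin{lemma}\label{lem: unfold}
There is $c>0$, depending only on the measures, such that
\[
\Per(\theta_t)=c\sum_{s\in S}\int g_t(\lambda)\,p_e(\lambda)\prod_{\alpha>0}\frac{\Lambda(\alpha(\lambda),\eta\chi_\alpha)}{\Lambda(\alpha(\lambda)+1,\chi_\alpha)}\ \ell(f(\lambda),s,\lambda)\,d\lambda.
\]
\end{lemma}
\begin{proof}
By \eqref{eq: tail} we have the absolutely convergent expansion
\[
\Per(\theta_t)=\sum_{\gamma\in B(E)\bs G(E)/H(F)}\int_{H_\gamma(F)\bs H(\A_F)}\phi_t(\gamma h)\,dh.
\]
Here $H_\gamma$ is the intersection of $\gamma^{-1}B\gamma$ with its conjugate. It is a connected solvable $F$-group containing a maximal torus $T'$ of $H$. We may choose $\gamma$ with $T'=\gamma^{-1}T\gamma$. Then $\gamma\bar\gamma^{-1}$ represents an element $w\in W$ with $w^2=1$, and conjugation acts on $X_*(T')\simeq X_*(T)$ by $\sigma=-w$.

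Suppose that $w\ne1$. An involution in $W$ is a product of reflections in orthogonal roots, so $w\alpha=-\alpha$ for some $\alpha\in\Phi$. The cocharacter $\alpha'=\gamma^{-1}\alpha\gamma$ of $T'$ is then defined over $F$. The roots of $H_\gamma$ are the positive roots of $G$ that $\sigma$ keeps positive. The other positive roots form a set stable under $-\sigma$, so their sum pairs to zero with $\alpha$. It follows that $\delta_{H_\gamma}(\alpha'(\tau))=e^{\langle\rho,X(\alpha(\tau))\rangle}$ for $\tau\in\R_{>0}\subseteq\A_F^\times$. After integrating over the unipotent radical of $H_\gamma$, under which the integrand is invariant, the term of $\gamma$ has the inner integral
\[
\int_0^\infty e^{-\langle\rho,X(\alpha(\tau))\rangle}\phi_t(\alpha(\tau)\gamma h)\,\frac{d\tau}\tau.
\]
As $p_e$ is divisible by $\alpha$, the integrand is the derivative of a Schwartz function of $\log\tau$. So this term vanishes.

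The terms with $w=1$ are the $H(F)$-orbits on $\mathcal F(F)$, where $\mathcal F$ is the open subset of $\operatorname{Res}_{E/F}(B\bs G)$ on which no $d_i$ vanishes. For them $H_\gamma\simeq T$, and $\phi_t$ is left $T(\A_F)$-invariant. A point of $\mathcal F$ has a representative $g$ with $g\bar g^{-1}\in T$, and changing $g$ by an element of $T$ changes the $d_i$ by arbitrary norms. Hence, over $F$ and over each $F_v$, orbits are determined by the classes of the $d_i$ modulo norms. By Hasse's norm theorem and the Hasse principle for the simply connected group $H$ \cite{PR}, the $H(F)$-orbits on $\mathcal F(F)$ correspond bijectively to the $H(\A_F)$-orbits on $\mathcal F(\A_F)$ on which $\eta(d_i)=1$ for all $i$. The characteristic function of their union is $2^{-r}\sum_{s\in S}\prod_i(\eta\chi_{\alpha_i})(d_i)$.

On $\gamma H(\A_F)$ we have $|d_i|=1$, so there $f(\lambda)$ agrees with the function $f(\lambda)\prod_i|d_i|^{\lambda_i+1}$ on $\mathcal F(\A_F)$. The invariant measure on $\mathcal F(F_v)$ is $\prod_i|d_i(k)|^{-2}dk$. With our normalization it gives the integral points volume one for almost all $v$, as one sees by letting $\lambda\to\infty$ in Lemma \ref{lem: unr}. The sum of the open terms is therefore a positive multiple of
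\[
\sum_{s\in S}\int g_t(\lambda)p_e(\lambda)\,\bigl(\otimes_vJ_v\bigr)(f(\lambda),s,\lambda)\,d\lambda.
\]
Lemma \ref{lem: unr} evaluates the Euler product. Applied to the $s$ with $\chi_{\alpha_i}=\eta$ for all $i$, it also gives the absolute convergence needed for these steps.
\end{proof}

\begin{theorem}\label{thm: main}
There is $c_2>0$, independent of $e$, such that for all $f=\otimes_vf_v\in I(\lambda_e)$ we have
\[
\Per(\Eis(f))=c_2\sum_{a\in\mathcal A}\frac1{|A_a|}\,\frac{\prod_v\ell_{a,v}(f_v)}{\Lambda(e,a)}.
\]
\end{theorem}
\begin{proof}
Extend $f$ to a section and write the integrand of the term $s$ in Lemma \ref{lem: unfold} as $g_t\,\phi_s\,\Xi_s$. If $\alpha(s)=-1$, the factor of $\alpha$ has simple poles at $\alpha(\lambda)=0$ and $\alpha(\lambda)=1$. They are cancelled by $p_e$, except for those that occur in $\Xi_s$. If $\alpha(s)=1$, the factor has no pole for $\Re\alpha(\lambda)\ge0$ and vanishes at $\alpha(\lambda)=0$. For $\alpha\in\Phi_0$, this zero and that of $p_e$ supply the factors $\alpha$ and $-\alpha$ of $\Xi_s$. Thus $\phi_s$ is moderate, by \eqref{eq: moderate} and Proposition \ref{prop: fe}. Lemma \ref{lem: conv} and Proposition \ref{prop: gauss} give
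\[
\Per(\Eis(f))=c\sum_{s\in S}m_s\,\phi_s(\lambda_e).
\]

Let $s\in W_Ls_a$. Let $k$ and $p$ be the numbers of positive roots in $\kk_0$ and in $\p_0$, so that $k+p=N$. By Lemma \ref{lem: adm}, $\dim\p_1=r+2k$ and $\dim\kk_1=2p$. The roots of degrees $0$ and $1$ contribute to $\phi_s(\lambda_e)$ the factor
\[
\Bigl(-\frac{\Lambda(0,\eta)}\varrho\Bigr)^k\Bigl(-\frac\varrho{\Lambda(1,\eta)}\Bigr)^p\varrho^{\,r+2k}\Lambda(1,\eta)^{2p}=(-1)^N\varrho^{\,r}(\varrho\Lambda(1,\eta))^N,
\]
apart from the denominators of the roots of degree $1$. Here we used $\Lambda(0,\eta)=\Lambda(1,\eta)$. The remaining factors are
\[
\prod_{j\ge1}\Lambda(j+1,1)^{\dim\p_{j+1}-\dim\kk_j}\,\Lambda(j+1,\eta)^{\dim\kk_{j+1}-\dim\p_j}.
\]
To compute these dimensions we may replace $s$ by $as_e$. Then $\ad e$ maps $\kk_j$ onto $\p_{j+1}$ and $\p_j$ onto $\kk_{j+1}$, and $as_e$ acts on $\g^e_j$ by $(-1)^ja$. So the last product is $\Lambda(e,a)^{-1}$. Taking into account the constant in $p_e$ and \eqref{eq: inv}, we get
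\[
\phi_s(\lambda_e)=\frac{\varrho^{\,r}}{|W_L|}\,\frac{\ell(f,s_a,\lambda_e)}{\Lambda(e,a)}.
\]
The theorem follows from Lemma \ref{lem: adm} (2), with $c_2=c\varrho^{\,r}$.
\end{proof}

\begin{theorem}\label{thm: dist}
For every discrete $e$ the representation $\Pi_e$ is distinguished.
\end{theorem}
\begin{proof}
For $a=1$ we have $s_a=s_e$. Choose a good inert place $v_0$. By Lemma \ref{lem: unr} (2) there is $f_{v_0}$ such that $\ell_{a,v_0}(f_{v_0})\ne0$ exactly for $a=1$. At each place that is not good, Lemma \ref{lem: unr} (3) and the density of $K_v$-finite vectors provide $f_v$ with $\ell_{1,v}(f_v)\ne0$. Take the spherical vector elsewhere. Then exactly one term in Theorem \ref{thm: main} is non-zero.
\end{proof}

\section{Distinction of unipotent representations: unramified and local complements}\label{sec: compl}

\subsection{The everywhere unramified case}
Suppose that $E/F$ is unramified at all places, including the infinite ones, and that $u_1=\dots=u_r=1$. Then every place is good. Give both automorphic quotients volume one. For a regular nilpotent $e_0$ the function $\Eis(f^\circ)$ is constant, so the absolute value of its period equals its norm. This determines $c_2/\sqrt{c_1}$, and we obtain the following.

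\begin{corollary}\label{cor: mass}
Under these assumptions, a spherical vector $\varphi_e\in\Pi_e$ of norm one satisfies
\[
|\Per(\varphi_e)|=\Bigl(\frac{|A|\,\Lambda_E(e)}{\Lambda_E(e_0)}\Bigr)^{1/2}\sum_{a\in\mathcal A}\frac1{|A_a|}\,\frac{\Lambda(e_0,1)}{\Lambda(e,a)}.
\] \qed
\end{corollary}

\begin{example}\label{ex: G2}
Let $H$ be of type $G_2$ and $e$ subregular, so that $\Pi_e$ is the representation found by Langlands. Then $A=S_3$ acts on $\g^e_1$ by the three-dimensional permutation representation and on $\g^e_2$ by the sign. In the everywhere unramified case Theorem \ref{thm: main} reads
\[
\Per(\Eis(f^\circ))=c_2\Bigl(\frac1{6\,\Lambda(2,\eta)^3\Lambda(3,1)}+\frac1{2\,\Lambda(2,\eta)^2\Lambda(2,1)\Lambda(3,\eta)}\Bigr).
\]
By Lemma \ref{lem: unr} (2), the period is not a product of local linear forms.
\end{example}

\subsection{Local distinction}
Let $E'/F'$ be a quadratic extension of local fields of characteristic zero, and $H'$ a simply connected group of Hermitian type with constants $u_j'$ as in \eqref{eq: cj}. If $F'$ is $p$-adic, $E'/F'$ is unramified and the $u_j'$ may be taken equal to $1$, we say that the data are unramified. Let $\pi_e$ be the spherical quotient of the principal series of $H'(E')$ at $\lambda_e$.

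\begin{theorem}\label{thm: local}
For every discrete $e$ we have $\Hom_{H'(F')}(\pi_e,\C)\ne0$. If the data are unramified then this space has dimension at least $|\mathcal A|$.
\end{theorem}
\begin{proof}
Choose $E/F$ with completion $E'/F'$ at a place $v$, and $u_j\in F^\times$ congruent to $u_j'$ modulo norms from $E'$. This globalizes $H'$. Choose the vectors away from $v$ as in the proof of Theorem \ref{thm: dist}, with $v_0\ne v$. Then $f_v\mapsto\Per(\Eis(f))$ is a non-zero multiple of $\ell_{1,v}$. Hence the non-zero form $\ell_{1,v}$ factors through $\pi_e$. For infinite $v$ this holds first on $K_v$-finite vectors, and then by continuity.

In the unramified case we can arrange that every place is good. Indeed, replace $F$ by a quadratic extension in which $v$ splits and which is locally isomorphic to $E$ at each place that ramifies in $E$. Replace $E$ by the compositum, and take $u_j=1$. Given $a\in\mathcal A$, choose at an inert place $v_0\neq v$ a vector on which only $\ell_{a,v_0}$ is non-zero, and take spherical vectors away from $v$ and $v_0$. The same argument shows that $\ell_{a,v}$ factors through $\pi_e$. These forms are linearly independent by Lemma \ref{lem: unr} (2).
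\end{proof}

\begin{example}
For $\Sp_{2n}$ the discrete orbits correspond to the partitions of $2n+1$ into distinct odd parts. If there are $k$ parts then $A\simeq(\Z/2)^{k-1}$. For unramified $E'/F'$ the representation $\pi_e$ of $\Sp_{2n}(E')$ therefore carries at least $2^{k-1}$ independent $\Sp_{2n}(F')$-invariant linear forms. For the orbits $F_4(a_3)$ and $E_8(a_7)$ we have $A=S_4$ and $A=S_5$, and the lower bound is three.
\end{example}

\begin{thebibliography}{BZSV}

\bibitem[Ar]{Ar} J. Arthur, \emph{Unipotent automorphic representations: conjectures}, Ast\'erisque \textbf{171--172} (1989).

\bibitem[At]{At} M. F. Atiyah, \emph{Resolution of singularities and division of distributions}, Comm. Pure Appl. Math. \textbf{23} (1970).

\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis and A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

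\bibitem[DHO]{DHO} M. De Martino, V. Heiermann and E. Opdam, \emph{Residue distributions, iterated residues, and the spherical automorphic spectrum}, preprint, 2022.

\bibitem[FLO]{FLO} B. Feigon, E. Lapid and O. Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. IH\'ES \textbf{115} (2012).

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Symplectic techniques in physics}, Cambridge University Press, 1984.

\bibitem[Hi]{Hi} Y. Hironaka, \emph{Spherical functions and local densities on Hermitian forms}, J. Math. Soc. Japan \textbf{51} (1999).

\bibitem[Ig]{Ig} J. Igusa, \emph{An introduction to the theory of local zeta functions}, American Mathematical Society, 2000.

\bibitem[JLR]{JLR} H. Jacquet, E. Lapid and J. Rogawski, \emph{Periods of automorphic forms}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[JY]{JY} H. Jacquet and Y. Ye, \emph{Une remarque sur le changement de base quadratique}, C. R. Acad. Sci. Paris \textbf{311} (1990).

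\bibitem[JK]{JK} L. Jeffrey and F. Kirwan, \emph{Localization for nonabelian group actions}, Topology \textbf{34} (1995).

\bibitem[KO]{KO} D. Kazhdan and A. Okounkov, \emph{On the unramified Eisenstein spectrum}, arXiv:2203.03486.

\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979.

\bibitem[La]{La} R. P. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. \textbf{544}, Springer, 1976.

\bibitem[LR00]{LR00} E. Lapid and J. Rogawski, \emph{Stabilization of periods of Eisenstein series and Bessel distributions on $GL(3)$ relative to $U(3)$}, Doc. Math. \textbf{5} (2000).

\bibitem[LR03]{LR03} E. Lapid and J. Rogawski, \emph{Periods of Eisenstein series: the Galois case}, Duke Math. J. \textbf{120} (2003).

\bibitem[MO18]{MO18} N. Matringe and O. Offen, \emph{Gamma factors, root numbers, and distinction}, Canad. J. Math. \textbf{70} (2018), arXiv:1607.01982.

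\bibitem[MO22]{MO22} N. Matringe and O. Offen, \emph{Intertwining periods and distinction for $p$-adic Galois symmetric pairs}, arXiv:2102.00480.

\bibitem[MOY]{MOY} N. Matringe, O. Offen and C. Yang, \emph{Intertwining periods, $L$-functions and local-global principles for distinction of automorphic representations}, arXiv:2509.00441.

\bibitem[Mi]{Mi} S. D. Miller, \emph{Residual automorphic forms and spherical unitary representations of exceptional groups}, Ann. of Math. \textbf{177} (2013).

\bibitem[M\oe]{Moe} C. M\oe glin, \emph{Orbites unipotentes et spectre discret non ramifi\'e}, Compositio Math. \textbf{77} (1991).

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem[Of]{Of} O. Offen, \emph{Stable relative Bessel distributions on $GL(n)$ over a quadratic extension}, Amer. J. Math. \textbf{129} (2007).

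\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Pr]{Pr} D. Prasad, \emph{A `relative' local Langlands correspondence}, arXiv:1512.04347.

\bibitem[RS]{RS} S. Rallis and G. Schiffmann, \emph{Distributions invariantes par le groupe orthogonal}, Lecture Notes in Math. \textbf{497}, Springer, 1975.

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[Se]{Se} J. Sekiguchi, \emph{Remarks on real nilpotent orbits of a symmetric pair}, J. Math. Soc. Japan \textbf{39} (1987).

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964).

\bibitem[Wi]{Wi} E. Witten, \emph{Two dimensional gauge theories revisited}, J. Geom. Phys. \textbf{9} (1992).

\bibitem[Ya]{Ya} S. Yamana, \emph{Periods of residual automorphic forms}, J. Funct. Anal. \textbf{268} (2015).

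\end{thebibliography}

\end{document}
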